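\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\qed}{\hfill\rule{4pt}{7pt}\medskip}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\title{Instability of Gaussian elimination is exponentially rare\\ in finite precision, down to $\log_2 n$ bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trefethen conjectured, and Urschel has proved, that when Gaussian elimination with partial pivoting is applied in exact arithmetic to a random $n\times n$ matrix, growth factors $\rho\gg n^{1/2}$ occur with probability smaller than every power of $n$. Stability, however, depends on the growth factor that is actually computed, and rounding changes both the entries and the choice of pivots. Here we prove the conjecture for the computed growth factor. For any $\gamma>0$, it holds with $(2+\gamma)\log_2 n$ bits under any rounding rule, including round-to-nearest, and with $(1+\gamma)\log_2 n$ bits under unbiased rounding. In the second case the backward error is at most $n^{1+o(1)}$ times the precision, and this exponent is sharp. At $\log_2 n$ bits there is a phase transition: in an unbiased model of scaled fixed-point arithmetic with $(1-\gamma)\log_2 n$ bits, almost all matrices have computed growth at least $\exp(cn^\gamma)$.
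\end{abstract}

\noindent{\bf Key words.} Gaussian elimination, growth factor, stability, rounding errors, stochastic rounding

\section{Introduction}

How many digits does it take to solve a large linear system by Gaussian elimination? In 1943 Hotelling feared that the number would be proportional to the dimension $n$ \cite{hot}. Wilkinson showed in 1961 that for elimination with partial pivoting (GE), the answer is controlled by the \emph{growth factor} $\rho$, which compares the largest number appearing in the computation with the largest entry of the matrix \cite{wil}. There are matrices with $\rho=2^{n-1}$, yet they are hardly ever met, and GE is the default dense solver everywhere.

The accepted explanation is statistical. After the experiments of \cite{ts}, Trefethen conjectured that for matrices with independent standard normal entries, the probability that $\rho>n^{1/2+\alpha}$ decays faster than every power of $n$, for each $\alpha>0$ \cite{tb}. Sankar obtained a quasi-polynomial bound on $\rho$ \cite{san}, and Huang and Tikhomirov a polynomial one \cite{ht}. Trefethen proved the conjectured bound for the last pivot \cite{tre}, and Urschel has now proved it in full \cite{urs}.\footnote{Following \cite{tre}, we describe such events as exponentially rare. The phrase should not be taken literally: Spielman and Yu have shown that the tail of $\rho$ is at least inverse quasi-polynomial \cite{sy}.}

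The theorems of \cite{tre} and \cite{urs} concern exact arithmetic, where nothing is ever unstable. The $\rho$ in Wilkinson's analysis is the computed one.\footnote{This distinction is pointed out in \cite[Chapter 9]{hig} and in \cite{urs}. For worst-case growth under complete pivoting it is studied in \cite{eu}.} Rounding errors feed back into the entries and can change a pivot, after which the exact and computed eliminations are different processes. The one result we know that addresses this for random matrices is that of Huang and Tikhomirov \cite[Theorem A]{ht}. They show that with unit roundoff $\mathbf u$, the two processes choose the same pivots with probability at least $1-\mathbf u^{1/8}n^{C}$, for an unspecified constant $C$. This calls for an unspecified multiple of $\log_2 n$ bits. For any given multiple, moreover, it bounds the failure probability only by a fixed power of $n$. Thus it has remained open whether instability of the algorithm that computers run is exponentially rare with $O(\log n)$ bits, and where the limit of its stability lies.

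Here we answer the first question, and we answer the second for unbiased rounding. The computed growth factor obeys Trefethen's bound as soon as the number of bits exceeds $2\log_2 n$ by a fixed factor, or $\log_2 n$ if rounding is unbiased (Theorem~2). In the usual probabilistic model of floating-point arithmetic, the factorization loses $(1+o(1))\log_2 n$ bits and no fewer (Theorem~3). Below $\log_2 n$ bits there is an unbiased arithmetic in which the exponential behavior feared by Hotelling is typical (Theorem~4). The proofs never compare the computed elimination with the exact one. Their starting point is that the singular values of the computed pivot block obey a differential equation in which the choice of pivots does not appear (Theorem~1).\footnote{The plan of controlling all but a few singular values of the pivot block, and then invoking the pivoting rule, comes from \cite{ht} and \cite{urs}. We carry out both halves differently. For the first we use a discrete version of the method of characteristics from random matrix theory; see \cite{vsw}. For the second we adapt Wilkinson's analysis of complete pivoting \cite{wil}. The treatment of unbiased rounding errors as a martingale follows \cite{chm}; see also \cite{hm}. In exact arithmetic our argument gives another proof of Trefethen's conjecture, with a larger subpolynomial factor than Urschel's.}

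\section{Problem setting and the definition of the arithmetic}

A \emph{random matrix} is an $n\times n$ matrix $A=(a_{ij})$ with independent $N(0,1)$ entries. We write $\lambda=\log n$, and $n$ is always assumed to be sufficiently large. The letters $c$ and $C$ denote positive absolute constants. The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ are the 2-norm, the Frobenius norm and the largest absolute value of an entry.

\medskip
\emph{Definition.} An event is \emph{exponentially unlikely} if, for every $M$, its probability is less than $n^{-M}$ for all sufficiently large $n$. Its complement then holds \emph{with overwhelming probability}. As in \cite{tre}, it is exponentially unlikely that $f$ is \emph{much greater} than $g$ if the event $f>n^\alpha g$ is exponentially unlikely for every $\alpha>0$.
\medskip

Rows keep their original labels throughout, and a row is \emph{active} until it is chosen as a pivot row. The computation starts from $a^{(0)}_{ij}=a_{ij}+e^{(0)}_{ij}$. At step $k$, the pivot row $r_k$ is the active row maximizing $|a^{(k-1)}_{ik}|$, with ties going to the first such row in the current ordering. We put
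\[
u_{kj}=a^{(k-1)}_{r_kj},\qquad p_k=u_{kk},\qquad \bar p_k=\max_{s\le k}|p_s| .
\]
For each remaining active row $i$, a multiplier with $|\ell_{ik}|\le1$ is computed, and then
\begin{equation}\label{step}
a^{(k)}_{ij}=a^{(k-1)}_{ij}-\ell_{ik}u_{kj}+e^{(k)}_{ij},\qquad j\ge k .
\end{equation}
For $j=k$ the left side is set to zero, so $e^{(k)}_{ik}$ is the residual of the division. For $j>k$ we call $e^{(k)}_{ij}$ an \emph{update error}. If $p_k=0$ the multipliers are zero. The errors form matrices $E^{(k)}$, whose entries are zero where no operation takes place.

\medskip
\emph{Definition.} An \emph{arithmetic of precision} $\eps$ is a rule for producing these errors such that
\[
|e^{(0)}_{ij}|\le\eps|a_{ij}|,\qquad |e^{(k)}_{ik}|\le\eps|p_k|,\qquad
|e^{(k)}_{ij}|\le\eps\max\bigl(|a^{(k-1)}_{ij}|,|u_{kj}|,\bar p_k\bigr)\quad(j>k).
\]
The result of each operation may depend on its operands, its indices, $\bar p_k$, and a private random variable $\omega^{(k)}_{ij}$. These variables are independent of one another and of $A$. The arithmetic is \emph{unbiased} if every update error has mean zero over its private variable, whatever the operands.
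\medskip

Floating-point arithmetic without overflow or underflow is an example, in any IEEE rounding mode, with $\eps$ equal to four times machine epsilon. With stochastic rounding it is an unbiased example. We think of $\log_2(1/\eps)$ as the number of bits. Fix $0<\gamma<1$. Our stability results hold in each of two cases:
\begin{center}
(U) the arithmetic is unbiased and $\eps\le n^{-1-\gamma}$;\qquad
(A) it is arbitrary and $\eps\le n^{-2-\gamma}$.
\end{center}

Let $S^{(k)}$ be the matrix of entries $a^{(k)}_{ij}$ with $i$ active after step $k$ and $j>k$. The \emph{computed growth factor} is
\[
\rho=\max_k\|S^{(k)}\|_{\max}\big/\|A\|_{\max}.
\]
Put $\hat A^{(k)}=A+E^{(0)}+\dots+E^{(k)}$. If the pivot rows are moved to the top in order, summing \eqref{step} gives
\begin{equation}\label{blocks}
\hat A^{(k)}=\begin{pmatrix}X&B\\ Z&H\end{pmatrix}
=\begin{pmatrix}L_1\\ L_2\end{pmatrix}\begin{pmatrix}U_1&U_2\end{pmatrix}+\begin{pmatrix}0&0\\0&S^{(k)}\end{pmatrix},
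\end{equation}
where $L_1$ is unit lower-triangular. In particular the computed factors are the exact factors of $\hat A=\hat A^{(n)}$, and $\hat A-A$ is the \emph{backward error}. We call the $k\times k$ matrix $X=X_k$ the \emph{pivot block}; it may be singular. Step $k+1$ makes no errors in rows $r_1,\dots,r_{k+1}$, so $X_{k+1}$ is a submatrix of $\hat A^{(k)}$.

With $W=L_2L_1^{-1}$ we have $Z=WX$ and $S^{(k)}=H-WB$. For an active row $i$, let $m^{(k)}_i\in\mathbb R^n$ be the corresponding row of $(-W\ \ I)$. Then for $j>k$,
\begin{equation}\label{mrow}
a^{(k)}_{ij}=m_i^{(k)}\cdot(\text{column $j$ of }\hat A^{(k)}),\qquad
m_i^{(k+1)}=m_i^{(k)}-\ell_{i,k+1}m^{(k)}_{r_{k+1}} .
\end{equation}
Let $\F_k$ be the $\sigma$-field generated by the entries and private variables of the first $k$ columns. It determines the first $k$ pivots and pivot row labels, the multipliers of those steps, $X_k$, and the vectors $m_i^{(k)}$.

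Growth causes rounding errors and rounding errors affect growth. To break this circle, fix $0<\alpha\le\gamma/8$ and let
\[
\Gamma=n^{1/2+\alpha},\qquad T=\min\{k:\|S^{(k)}\|_{\max}>\Gamma\},
\]
with $T=\infty$ if there is no such $k$. Every error made in steps $1,\dots,T$ is at most $\eps\Gamma$ in size. Put $\delta=2\lambda\eps n^{1+\alpha}$ in case (U) and $\delta=\eps n^{2+\alpha}$ in case (A). In both cases $\delta\le n^{-\gamma/2}$.

Until time $T$, the rows and columns of $\hat A^{(k)}$ pass for normal vectors in the following sense. A \emph{test at time $k$} consists of two vectors $x,g$ and a matrix $Q$ with at most $n$ rows, and it is of one of two kinds.
\begin{enumerate}
\item \emph{Column test.} For some $j>k$, $x$ and $g$ are column $j$ of $\hat A^{(k)}$ and of $A$, and $Q$ is determined by $\F_k$.
\item \emph{Row test.} For some $i$, $x$ and $g$ are the first $k$ entries of row $i$ of $\hat A^{(k)}$ and of $A$, and $Q$ is a function of $(X\ \ B)$. The test applies only if row $i$ is active after step $k$.
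\end{enumerate}
By Lemma~1 of the Appendix, it is exponentially unlikely that a given test applies, $k\le T$, and one of the inequalities
\begin{equation}\label{test}
\|Q(x-g)\|\le\delta\|Q\|_F,\qquad
\bigl|\,\|Qx\|-\|Q\|_F\bigr|\le\lambda\|Q\|+\delta\|Q\|_F
\end{equation}
fails. The probability bound is uniform and we shall use only polynomially many tests, so we assume from now on that all of them are passed. Note that \eqref{test} gives $\|Qx\|\le2\lambda\|Q\|_F$. Thus if $a^T$ is a row of $Z$, $b$ is a column of $B$, and $Q$ is a function of $X$, a row test followed by a column test gives
\begin{equation}\label{bilinear}
|a^TQb|\le2\lambda\|Qb\|\le4\lambda^2\|Q\|_F .
\end{equation}
Column tests with coordinate vectors give $\|H\|_{\max}\le2\lambda$.

\section{First theorem: the singular values of the pivot block}

Let $\sigma_1,\dots,\sigma_k$ be the singular values of $X=X_k$. For $\eta>0$ put
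\[
R=(XX^T+\eta^2I)^{-1},\qquad w_k(\eta)=\eta(1+\tr R)=\eta+\sum_{i=1}^k\frac{\eta}{\sigma_i^2+\eta^2}.
\]
For small $\eta$, this measures the density of singular values within a distance $\eta$ of zero. Our first theorem says that neither pivoting nor rounding disturbs this density, down to a scale containing polylogarithmically many singular values.

\begin{stmt}{Theorem 1}
Let GE be applied to a random matrix in case {\rm(U)} or {\rm(A)}, and let $\eta_0=\lambda^8/\sqrt n$. With overwhelming probability, for all $k\le\min(T,n-1)$:

{\rm(a)} $w_k(\eta_0)\le2\sqrt n$;

{\rm(b)} if $k\ge n/4$, then $w_k(\eta)=(1+O(1/\lambda))\sqrt k$ for $3\eta_0\le\eta\le1$.
\end{stmt}

\emph{Proof.} From the definition, $\eta w_k$ is increasing in $\eta$, $w_k/\eta$ is nonincreasing, and
\begin{equation}\label{elem}
\eta\le w_k\le\eta+n/\eta,\qquad |w_k'|\le w_k/\eta,\qquad |w_k''|\le6w_k/\eta^2 .
\end{equation}
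We make tests only at \emph{grid points} $\eta$, the multiples of $n^{-5}$ in $[n^{-1/2},2n]$.

\emph{1. One step of elimination.} Let $k\le T$, and let $\eta$ be a grid point with $\eta w\ge\lambda^8/2$, where $w=w_k(\eta)$. We claim that
\begin{equation}\label{pde}
w_{k+1}(\eta)-w_k(\eta)=\frac{w_k'(\eta)}{w_k(\eta)}+O\Bigl(\frac1{\lambda^2\eta}\Bigr).
\end{equation}
The matrix $X_{k+1}$ is obtained by bordering $X$ with a column $b$ of $B$, a row $a^T$ of $Z$, and an entry $z$ of $H$. By Lemma~2, the left side of \eqref{pde} is $D'/(2D)$, where $D=FG+q^2$,
\[
F=\eta(1+\|\tilde R^{1/2}a\|^2),\qquad G=\eta(1+\|R^{1/2}b\|^2),\qquad q=z-a^TX^TRb,
\]
and $\tilde R=(X^TX+\eta^2I)^{-1}$. The two matrices $Q=R^{1/2}$ and $Q=\eta R$ satisfy
\[
\|Q\|_F\le\sqrt{w/\eta},\qquad \|Q\|\le1/\eta\le2\lambda^{-4}\sqrt{w/\eta}.
\]
So by \eqref{test}, $\|Qb\|^2=\|Q\|_F^2+O(\lambda^{-3}w/\eta)$ for both. Since
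\[
G'=1+\|R^{1/2}b\|^2-2\|\eta Rb\|^2,\qquad w'=1+\|R^{1/2}\|_F^2-2\|\eta R\|_F^2,
\]
we get $G=w+O(\lambda^{-3}w)$ and $G'=w'+O(\lambda^{-3}w/\eta)$. The same estimates hold for $F$, because $\tilde R$ and $R$ have the same eigenvalues. Here we have applied the row tests to every active row, so it does not matter which one the algorithm selects.

Next, $\eta q'=2a^T(\eta^2X^TR^2)b$, and both $X^TR$ and $\eta^2X^TR^2$ have Frobenius norm at most $\sqrt{w/\eta}$. By \eqref{bilinear} and $|z|\le2\lambda$,
\[
|q|+\eta|q'|\le C\lambda^2\sqrt{w/\eta}=C\lambda^2w/\sqrt{\eta w}=O(\lambda^{-2}w).
\]
Hence $D=w^2(1+O(\lambda^{-2}))$ and $D'=2ww'+O(\lambda^{-2}w^2/\eta)$, which proves \eqref{pde}.

\emph{2. Characteristics.} Equation \eqref{pde} is a discrete form of $\partial_kw=w^{-1}\partial_\eta w$, whose solutions are constant along the curves $d\eta/dk=-1/w$. We follow such a curve backward to $k=0$, where $w_0(\eta)=\eta$. The outcome will be that for $k\le\min(T,n-1)$ and $n^{-1/2}\le\eta\le\sqrt n$,
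\begin{equation}\label{sce}
\eta w_k(\eta)\ge\lambda^8\quad\Longrightarrow\quad
w_k(\eta)=(1+O(1/\lambda))\Bigl(\eta+\frac{k}{w_k(\eta)}\Bigr).
\end{equation}
By the two monotonicity properties, we may round $\eta$ up to a grid point.

Suppose that at time $s+1\le k$ we are at a grid point $y$ with $yw_{s+1}(y)\ge\lambda^8$. Put $v=w_s(y)$. Lemma~2 gives $|v-w_{s+1}(y)|\le2/y$, so $yv\ge\lambda^8/2$ and \eqref{pde} applies. At time $s$ we move to the first grid point $\tilde y\ge y+1/v$. By \eqref{elem}, $v\le n^2$ and $v^2\ge yv$. Therefore $\tilde y-y=(1+O(n^{-3}))/v\le1$, and the path never leaves the range of the grid. Taylor's formula, \eqref{elem} and \eqref{pde} give
\[
w_s(\tilde y)=v+\frac{w_s'(y)}{v}+O\Bigl(\frac{1}{n^3y}+\frac1{vy^2}\Bigr)=w_{s+1}(y)+O\Bigl(\frac1{\lambda^2y}\Bigr).
\]
Since $\log(\tilde y/y)\ge1/(2yv)$, it follows that
\[
\Bigl|\log\frac{w_s(\tilde y)}{w_{s+1}(y)}\Bigr|\le\frac{C}{\lambda^2}\log\frac{\tilde y}{y}.
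\]
In particular $\tilde yw_s(\tilde y)\ge yw_{s+1}(y)\ge\lambda^8$, so the construction continues to $s=0$.

Along the whole path, $\log y$ increases by at most $2\lambda$. So the value of $w$ stays within a factor $1+O(1/\lambda)$ of $w_k(\eta)$, and each of the $k$ moves has length $(1+O(1/\lambda))/w_k(\eta)$. At the end of the path, $w$ is equal to the position. This proves \eqref{sce}.

\emph{3. Conclusion.} For (a), either $w_k(\eta_0)\le\sqrt n$, or \eqref{sce} applies and gives $w_k(\eta_0)\le(1+o(1))\sqrt n$. For (b), it is enough by \eqref{sce} and monotonicity to show that $\eta w_k(\eta)\ge\lambda^8$ at $\eta=3\eta_0$. If not, then since $\eta w_k(\eta)\ge n$ at $\eta=\sqrt n$, there is an $\eta\in(3\eta_0,\sqrt n]$ with $\eta w_k(\eta)=\lambda^8$. There \eqref{sce} gives $w_k(\eta)\ge(1-o(1))\sqrt k\ge0.4\sqrt n$. Thus $\eta w_k(\eta)\ge1.2\lambda^8$, a contradiction. \qed

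\section{Second theorem: \boldmath$n^{1/2}$ for the computed growth factor}

We now come to the main result.

\begin{stmt}{Theorem 2}
Let GE be applied to a random matrix in case {\rm(U)} or {\rm(A)}. It is exponentially unlikely that the computed growth factor $\rho$ is much greater than $n^{1/2}$. It is also exponentially unlikely that $\|\hat A-A\|_{\max}$ is much greater than $\eps n$ in case {\rm(U)}, or than $\eps n^{3/2}$ in case {\rm(A)}.
\end{stmt}

\emph{Proof.} It is enough to show that $T=\infty$ with overwhelming probability. Indeed, $\|A\|_{\max}\ge1$ with overwhelming probability, so this gives $\rho\le\Gamma$. In case (U), column tests with coordinate vectors bound each entry of $\hat A-A$, apart from its division error, by $\delta$; hence $\|\hat A-A\|_{\max}\le2\delta$. In case (A), each entry is a sum of at most $n$ errors, and with overwhelming probability all are at most $\eps\Gamma$. Since $\alpha$ is arbitrarily small, the theorem follows.

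Suppose, then, that $T\le n-1$. Outside an exponentially unlikely event we shall reach a contradiction.

\emph{1. The active matrix is small apart from a matrix of low rank.} Let $k\le T$. By Theorem~1(a), at most $4\lambda^8$ singular values of $X_k$ are $\le\eta_0$, since each contributes at least $1/(2\eta_0)$ to $w_k(\eta_0)$. Let $X^\dagger$ be the pseudoinverse of the matrix obtained by setting these to zero. Then
\[
\|X^\dagger\|_F^2\le2w_k(\eta_0)/\eta_0\le4n/\lambda^8 .
\]
Using $Z=WX$, we write
\[
S^{(k)}=(H-ZX^\dagger B)-W(I-XX^\dagger)B .
\]
By \eqref{bilinear}, the entries of the first term are at most $2\lambda+8\sqrt n/\lambda^2$ in size. So
\begin{equation}\label{lowrank}
S^{(k)}=(\text{entries at most }\sqrt n)+(\text{rank at most }4\lambda^8).
\end{equation}

\emph{2. Partial pivoting is often nearly complete pivoting.} Let $V_k=\max_i\|m_i^{(k)}\|$, the maximum being over the active rows. By \eqref{mrow} and column tests,
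\begin{equation}\label{V}
V_0=1,\qquad V_{k+1}\le2V_k,\qquad \|S^{(k)}\|_{\max}\le2\lambda V_k\quad(k\le T).
\end{equation}
Let $g_k$ be the inner product of column $k+1$ of $A$ with the first longest vector $m_i^{(k)}$, divided by $V_k$. Given $\F_k$ this is $N(0,1)$, and it is determined by $\F_{k+1}$. So $g_0,\dots,g_{n-1}$ are independent.

Put $h=\lceil\lambda^{2/3}\rceil$, and call the time $k$ \emph{good} if $|g_k|\ge2e^{-h}$. The pivot is the largest entry in its column, and $\delta\le e^{-h}$. So \eqref{mrow} and \eqref{test} give
\begin{equation}\label{good}
|p_{k+1}|\ge e^{-h}V_k\qquad\text{for good }k\le T .
\end{equation}
The probability that more than half of $h$ given consecutive times are not good is at most $2^h(2e^{-h})^{h/2}\le e^{-c\lambda^{4/3}}$. We may therefore assume that this never happens. Then at least half of the times are good in every interval whose length is a multiple of $h$.

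\emph{3. A determinant inequality.} Suppose $k+j\le T$ and $j\le3\lambda^{10}$. Let $Y$ be the $j\times j$ submatrix of $S^{(k)}+E^{(k+1)}+\dots+E^{(k+j)}$ in rows $r_{k+1},\dots,r_{k+j}$ and columns $k+1,\dots,k+j$. Its entries differ from those of $S^{(k)}$ by at most $j\eps\Gamma\le1$. By \eqref{step}, it has an exact factorization $LU$ with multipliers at most $1$ in size and pivots $p_{k+1},\dots,p_{k+j}$. Let $I$ be a set of $g\ge j/6$ good times in $[k,k+j-1]$. Then Lemma~3 and \eqref{good} give
\begin{equation}\label{wilk}
\min_{t\in I}V_t\le e^hj^6\bigl(\sigma_1(Y)\cdots\sigma_g(Y)\bigr)^{1/g},
\end{equation}
where the singular values are in decreasing order.

\emph{4. Descent to the time $T$.} Put $h_\nu=2^\nu h$, and let $\nu^*$ be the first index with $h_\nu\ge\lambda^{10}$, so that $\nu^*=O(\log\lambda)$. The integer intervals
\[
J_\nu=(T-2h_\nu,\,T-h_\nu],\qquad \nu=\nu^*,\dots,1,0,
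\]
follow one another in time. Let $\mu_\nu$ be the minimum of $V_t$ over $t\in J_\nu$ with $t\ge0$, and put $\Lambda=e^h\lambda^{72}$.

Suppose first that all of $J_{\nu^*}$ consists of nonnegative times. Apply \eqref{wilk} with $k$ its first time, $j=h_{\nu^*}$, and $I$ its good times, so that $g\ge\lambda^{10}/2$. Since $k<T$, all singular values of $Y$ are at most $2j\Gamma$. By \eqref{lowrank}, all but $4\lambda^8$ of them are at most $2j\sqrt n$. Hence
\[
\mu_{\nu^*}\le e^hj^6\cdot2j\sqrt n\cdot n^{4\lambda^8/g}\le\Lambda\sqrt n .
\]
Otherwise either $T<h$, in which case $V_T\le2^h$, or the time $0$ lies in some $J_\nu$ with $\nu\le\nu^*$. In the latter case we start from that interval, with $\mu_\nu\le V_0=1$.

Now let $\nu\ge1$ and let $k\in J_\nu$ attain $\mu_\nu$. Choose $j$ so that $k+j-1$ is the last time of $J_{\nu-1}$, and let $I$ be the set of good times in $J_{\nu-1}$. Then $j\le3h_{\nu-1}$ and $g\ge h_{\nu-1}/2\ge j/6$. By \eqref{V}, $\|Y\|\le3\lambda jV_k$, so \eqref{wilk} gives
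\[
\mu_{\nu-1}\le3\lambda j^7e^h\mu_\nu\le\Lambda\mu_\nu .
\]
Finally $V_T\le4^h\mu_0$ by \eqref{V}. In all cases,
\[
\|S^{(T)}\|_{\max}\le2\lambda\,4^h\Lambda^{\nu^*+1}\sqrt n=\sqrt n\,\exp\bigl(O(\lambda^{2/3}\log\lambda)\bigr)<\Gamma .
\]
This contradicts the definition of $T$. \qed

\section{Third theorem: \boldmath$\log_2 n$ bits are lost}

The bound $\eps n$ in Theorem~2 is attained in the usual probabilistic model of floating-point arithmetic, in which each operation commits an independent relative error. Specifically, suppose that each update is computed as
\begin{equation}\label{fp}
z=a^{(k-1)}_{ij}-\ell_{ik}u_{kj}\bigl(1+\tfrac14\eps\xi'\bigr),\qquad a^{(k)}_{ij}=z\bigl(1+\tfrac14\eps\xi\bigr),
\end{equation}
with new independent variables $\xi,\xi'$ uniform on $[-1,1]$. Inputs and multipliers may be rounded in any way allowed by section~2. This is an unbiased arithmetic of precision $\eps$.

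\begin{stmt}{Theorem 3}
Let GE be applied to a random matrix in the arithmetic \eqref{fp}, with $0<\eps\le n^{-1-\gamma}$. With probability $1-O(1/\log n)$,
\[
\|\hat A-A\|_{\max}\ge c\,\eps n/(\log n)^6 .
\]
Thus, with probability tending to $1$, the backward error is $\eps n^{1+o(1)}$.
\end{stmt}

\emph{Proof.} By the last proof we may assume that $T=\infty$. We first show that for $n/4\le t<n$ and every active row $i$,
\begin{equation}\label{mlow}
\|m_i^{(t)}\|\ge\frac{\sqrt n}{6\lambda^4}.
\end{equation}
Take $X=X_t$ and $\eta=3\eta_0$, and put $N(y)=yw_t(y)-y^2$. By Theorem~1(b),
\[
\frac{\eta\sqrt n}{3}\le N(2\eta)-N(\eta)=\sum_l\frac{3\eta^2\sigma_l^2}{(\sigma_l^2+\eta^2)(\sigma_l^2+4\eta^2)}\le3\eta^2\|RX\|_F^2 .
\]
So $\|RX\|_F^2\ge n/(27\lambda^8)$, whereas $\|RX\|\le1/(2\eta)=\sqrt n/(6\lambda^8)$. If $a^T$ is row $i$ of $Z$, a row test gives $\|RXa\|\ge\sqrt n/(6\lambda^4)$. On the other hand $Z=WX$ and $\|RXX^T\|\le1$, so $\|RXa\|\le\|m_i^{(t)}\|$. This proves \eqref{mlow}.

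Now let $K=\lfloor n/2\rfloor$ and $j=K+1$, and let $\A$ be the set of rows active after step $K$. There are at least $n^2/9$ pairs $(i,t)$ with $i\in\A$ and $n/4\le t\le K$. Call such a pair \emph{poor} if
\[
|m_i^{(t)}\cdot(\text{column $j$ of }A)|<2\|m_i^{(t)}\|/\lambda\qquad\text{or}\qquad |e^{(t)}_{ij}|<\eps|z|/(4\lambda),
\]
where $z$ is the number in \eqref{fp} for this update. Given $\F_K$, the first event has probability at most $2/\lambda$. The second has probability at most $1/\lambda$, since $e^{(t)}_{ij}$ is conditionally uniform on an interval of length $\eps|z|/2$. By Markov's inequality, with probability at least $1-6/\lambda$ at most half of the pairs are poor. For the other pairs, \eqref{mrow}, \eqref{test} and \eqref{mlow} give $2|z|\ge|a^{(t)}_{ij}|\ge\sqrt n/(6\lambda^5)$. Hence
\[
\sum_{i\in\A}\sum_{t=1}^K(e^{(t)}_{ij})^2\ge c\,\eps^2n^3/\lambda^{12}.
\]

Put $s_i^{(t)}=e^{(1)}_{ij}+\dots+e^{(t)}_{ij}$. By column tests, with overwhelming probability all these sums are at most $2\delta$ in size. We have
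\[
\sum_{i\in\A}(s_i^{(K)})^2=\sum_{i\in\A}\sum_{t=1}^K(e^{(t)}_{ij})^2+2\sum_{i\in\A}\sum_{t=1}^Ks_i^{(t-1)}e^{(t)}_{ij}.
\]
In the last sum, delete any term for which $|s_i^{(t-1)}|>2\delta$ or for which an operand or $\bar p_t$ exceeds $\Gamma$ in size. With overwhelming probability nothing is deleted. Given $\F_K$, what remains is a martingale with at most $n^2$ increments, each at most $2\delta\eps\Gamma$ in size. By Azuma's inequality it is, with overwhelming probability, at most $2\lambda n\delta\eps\Gamma=4\lambda^2\eps^2n^{5/2+2\alpha}$ in size. This is negligible because $\alpha<1/8$.

Therefore $|s_i^{(K)}|\ge c\,\eps n/\lambda^6$ for some $i\in\A$. The $(i,j)$ entry of $\hat A-A$ differs from $s_i^{(K)}$ only by an input error and a division error, which total at most $2\eps\Gamma$. \qed

\section{Fourth theorem: exponential growth below \boldmath$\log_2 n$ bits}

One might expect that when $\eps n$ passes $1$, the factorization merely becomes inaccurate while the growth factor stays near $n^{1/2}$. We now show that the growth factor can explode.

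Consider fixed-point arithmetic whose scale is set by the largest pivot so far, with the classical model of independent uniform errors:
\begin{equation}\label{fx}
e^{(k)}_{ij}=\eps\,\bar p_k\,\xi^{(k)}_{ij}\qquad(j>k),
\end{equation}
where the $\xi^{(k)}_{ij}$ are independent and uniform on $[-1,1]$. Inputs and multipliers are exact. This is an unbiased arithmetic of precision $\eps$, so Theorem~2 applies to it when $\eps\le n^{-1-\gamma}$.

\begin{stmt}{Theorem 4}
Let GE be applied to a random matrix in the arithmetic \eqref{fx}, with $n^{-1+\gamma}\le\eps\le(\log n)^{-4}$. With overwhelming probability, $\rho\ge e^{c\eps n}$.
\end{stmt}

\emph{Proof.} Let $\tau=\lceil C_0/\eps\rceil$, where $C_0\ge1$ is an absolute constant chosen below. Let $d=\lceil\tau/\lambda^2\rceil$, so that $\lambda^2\le d\le2\tau/\lambda^2$. We show that for each $k$ with $\tau\le k\le n-2\tau$, with overwhelming probability,
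\begin{equation}\label{double}
\bar p_{k+\tau+1}\ge2\,\bar p_{k-\tau+1}.
\end{equation}
Applying this for $k=\tau,3\tau,5\tau,\dots$ proves the theorem, since $|p_1|\ge1$ and $\|A\|_{\max}\le\lambda$ with overwhelming probability. The idea is that $\tau$ steps inject noise of size $f=\eps\,\bar p_{k-\tau+1}\sqrt\tau$ into the active matrix, and the next $\tau$ steps amplify it by a further factor $\sqrt\tau$.

Let $\A$ be the set of rows active after step $k$. For $j>k$, let $y_j\in\mathbb R^{\A}$ be column $j$ of $S^{(k)}+E^{(k+1)}+\dots+E^{(j-1)}$; it is determined by $\F_j$. Condition on $\F_{j-1}$, on column $j$ of $A$, and on all the variables $\xi^{(s)}_{ij}$ of column $j$ except those with $i\in\A$ and $k-\tau<s\le k$. This fixes $u_{1j},\dots,u_{kj}$ and all the other errors contributing to $y_j$. So $y_j$ is a fixed vector plus the vector with independent coordinates
\[
\sum_{k-\tau<s\le k}\eps\,\bar p_s\,\xi^{(s)}_{ij},\qquad i\in\A .
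\]
By the theorem of Rudelson and Vershynin stated before Lemma~4, each coordinate has density at most $C/f$.

Let $Y$ be the matrix with columns $y_{k+1},\dots,y_{k+\tau}$, and write $\vol M=\sqrt{\det M^TM}$. There are at most $e^{2\lambda\tau}$ sets $J\subseteq\A$ of $\tau+d$ rows, and $d\ge\lambda^2$. So Lemma~4, applied conditionally on $\F_k$, shows that with overwhelming probability
\begin{equation}\label{vollow}
\vol Y_J\ge(cf\sqrt\tau)^\tau\qquad\text{for all such }J.
\end{equation}

Steps $k+1,\dots,k+\tau$ factor $Y$ exactly. With their pivot rows on top,
\[
Y=\begin{pmatrix}\tilde L_1\\ \tilde L_2\end{pmatrix}\tilde U,
\]
where $\tilde L_1$ is unit lower-triangular and $\tilde U$ is upper-triangular with diagonal $p_{k+1},\dots,p_{k+\tau}$. Put $\tilde W=\tilde L_2\tilde L_1^{-1}$, and let $V$ be the length of the longest row of $(-\tilde W\ \ I)$. Take for $J$ the $\tau$ pivot rows and any $d$ others, and let $\tilde W_J$ consist of those $d$ rows of $\tilde W$. With $\bar p=\bar p_{k+\tau+1}$, Hadamard's inequality gives
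\begin{equation}\label{volup}
\vol Y_J=|p_{k+1}\cdots p_{k+\tau}|\,\sqrt{\det(I+\tilde W_J\tilde W_J^T)}\le\bar p^{\,\tau}V^d .
\end{equation}

The next pivot is the largest entry of $(-\tilde W\ \ I)\,y_{k+\tau+1}$. The matrix $\tilde W$ is determined by $\F_{k+\tau}$, so the entry belonging to the longest row has conditional density at most $C/(fV)$. Hence $V\le e^{\lambda^2}\bar p/f$ except with probability $Ce^{-\lambda^2}$. Combining this with \eqref{vollow} and \eqref{volup},
\[
(\bar p/f)^{\tau+d}\ge(c\sqrt\tau)^\tau e^{-\lambda^2d}\ge(ce^{-2}\sqrt\tau)^\tau .
\]
Since $\tau^{d/(\tau+d)}\le e^{2/\lambda}$, we obtain $\bar p\ge c_1f\sqrt\tau=c_1\eps\tau\,\bar p_{k-\tau+1}$ for an absolute constant $c_1>0$. Taking $C_0\ge2/c_1$ gives \eqref{double}. \qed

\section{Conjecture: the same transition for round-to-nearest}

Theorems~2 and~4 locate the threshold for the class of unbiased arithmetics at $\log_2n$ bits. Two things are not proved. For round-to-nearest, Theorem~2 asks for $2\log_2n$ bits, because it allows all the errors to conspire. And Theorem~4 is not a theorem about floating-point arithmetic, where the noise in an entry is proportional to that entry; to extend it, one would have to show that the noise remains evenly spread over the matrix. We expect that neither point affects the answer.

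\begin{stmt}{Conjecture}
Let GE be applied to a random matrix in floating-point arithmetic with round-to-nearest and unbounded exponent range, and let $0<\gamma<1/2$. With probability tending to $1$, $\rho=n^{1/2+o(1)}$ if the unit roundoff is of order $n^{-1-\gamma}$, and $\log\rho=n^{\gamma+o(1)}$ if it is of order $n^{-1+\gamma}$.
\end{stmt}

\section{Discussion}

Trefethen asks in \cite{tre} for a mechanism behind the stability of GE. For random matrices, the proof of Theorem~2 offers one, with two time scales. Over long times, pivoting plays no part. Each step borders the pivot block by one row and one column, and the effect on the density of small singular values is the same whichever row is chosen. This confines any large growth to a matrix of polylogarithmic rank. Over short times, the next column is a random sample of the active matrix, so partial pivoting often finds a pivot that complete pivoting would nearly accept. Wilkinson's determinant argument then removes the remaining growth. That argument is quasi-polynomial in the number of steps, but here the number of steps is only polylogarithmic.

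The same picture explains the threshold. In $\tau$ steps, rounding errors accumulate by a factor $\sqrt\tau$, and elimination amplifies them by another $\sqrt\tau$. When $\eps n\ll1$ they never catch up with the data. In the arithmetic of Theorem~4 with $\eps n\gg1$, they catch up every $O(1/\eps)$ steps and become the data for the next round.

Our results are asymptotic, and they concern the factorization in its standard unblocked form. The subpolynomial factors are far too large for the theorems to certify a particular computation. The exponents are nevertheless suggestive. In double precision, $\eps^{-1/2}$ is of order $10^7$ to $10^8$, so the condition of case (A) has about the scale of the largest dense problems. In half precision, $\eps^{-1}$ is of order $10^3$, and matrices beyond the threshold are of everyday size.

\section*{Appendix}

The first lemma is where the structure of the algorithm is used: a column has no influence on the steps before its own, and a row has no influence on the other rows until it becomes a pivot row.

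\begin{stmt}{Lemma 1}
In case {\rm(U)} or {\rm(A)}, for any test at time $k\le n-1$, the probability that the test applies, $k\le T$, and \eqref{test} fails is at most $e^{-c\lambda^2}$.
\end{stmt}

\emph{Proof.} We first arrange that $Q$ is independent of $g$ and of the private variables of the row or column being tested. For a column test this is already so. For a row test, consider the elimination in which row $i$ takes part in interchanges as usual but is barred from being a pivot row. Its pivot rows depend only on the entries and private variables of the other rows. On the event that row $i$ is still active after step $k$ of the true elimination, the two eliminations agree through step $k$. So we may work with the modified one. In it, we stop processing row $i$ if its entry in a pivot column exceeds the pivot in size; this does not happen on the event in question.

Condition on $\F_k$ for a column test, or on all the other rows and their private variables for a row test. Then $Q$ is fixed and $g$ is a standard normal vector. The function $\|Qg\|$ has Lipschitz constant $\|Q\|$ and mean square $\|Q\|_F^2$. By the Gaussian Poincar\'e inequality, its mean is within $\|Q\|$ of $\|Q\|_F$. By Gaussian concentration, $|\,\|Qg\|-\|Q\|_F|\le\lambda\|Q\|$ except with probability $2e^{-(\lambda-1)^2/2}$. It remains to prove the first inequality of \eqref{test}. By a union bound over the rows of $Q$, it suffices to prove $|v\cdot(x-g)|\le\delta$ for a fixed unit vector $v$.

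Except with probability $e^{-c\lambda^2}$, all input errors are at most $\eps\Gamma$ in size, and if $k\le T$, so are all the other errors in $x-g$. Each coordinate of $x-g$ is a sum of at most $n$ errors. In case (A) we conclude at once that $\|x-g\|\le\eps\Gamma n^{3/2}=\delta$.

In case (U), each coordinate has one input error and at most one division error, and together these contribute at most $2\eps\Gamma\sqrt n$ to $v\cdot(x-g)$. List the update errors in the order in which they are made. Replace by zero any for which an operand or the current $\bar p_s$ exceeds $\Gamma$ in size; if $k\le T$, nothing is changed. The contributions to $v\cdot(x-g)$ are now martingale differences. At most $n$ of them belong to coordinate $l$, each bounded by $\eps\Gamma|v_l|$. By Azuma's inequality their sum is at most $\lambda\eps\Gamma\sqrt n$ in size, except with probability $2e^{-\lambda^2/2}$. Finally, $(\lambda+2)\eps\Gamma\sqrt n\le\delta$. \qed

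\begin{stmt}{Lemma 2}
Let $X_{k+1}=\left(\begin{smallmatrix}X&b\\a^T&z\end{smallmatrix}\right)$ with $X=X_k$, and define $F,G,q$ and $D=FG+q^2$ as in section~{\rm3}. Then for all $\eta>0$,
\[
w_{k+1}(\eta)-w_k(\eta)=\frac{D'}{2D},\qquad |w_{k+1}(\eta)-w_k(\eta)|\le\frac2\eta .
\]
\end{stmt}

\emph{Proof.} The matrix $\left(\begin{smallmatrix}\eta I&X\\-X^T&\eta I\end{smallmatrix}\right)$ has determinant $\det(XX^T+\eta^2I)$ and inverse $\left(\begin{smallmatrix}\eta R&-X\tilde R\\X^TR&\eta\tilde R\end{smallmatrix}\right)$. It is a principal submatrix of the corresponding matrix for $X_{k+1}$, with Schur complement $\left(\begin{smallmatrix}F&q\\-q&G\end{smallmatrix}\right)$. So $D$ is the ratio of the two determinants. Since the derivative of $\frac12\log\det(XX^T+\eta^2I)$ is $\eta\tr R$, the identity follows.

For the inequality, note that $|F'|\le F/\eta$ and $|G'|\le G/\eta$. Also $q'=2\eta\,(\tilde R^{1/2}a)^T(X^TR)(R^{1/2}b)$ and $\|X^TR\|\le1/(2\eta)$, so $|q'|\le\sqrt{FG}/\eta$. Thus $|D'|\le(2FG+2|q|\sqrt{FG})/\eta\le3D/\eta$. \qed

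Wilkinson's bound for complete pivoting rests on the fact that a product of consecutive pivots is a determinant. The next lemma allows some of the pivots to be left out, which matters because a computed pivot may be tiny or zero.

\begin{stmt}{Lemma 3}
Let $Y=LU$ be $j\times j$, where $L$ is unit lower-triangular with $\|L\|_{\max}\le1$ and $U$ is upper-triangular. For any set $I$ of $g$ indices,
\[
\prod_{t\in I}|u_{tt}|\le j^j\,\sigma_1(Y)\cdots\sigma_g(Y).
\]
\end{stmt}

\emph{Proof.} The left side is the absolute value of a $g\times g$ minor of $U=L^{-1}Y$. So it is at most the product of the norms of the $g$th compound matrices of $L^{-1}$ and $Y$. The second norm is $\sigma_1(Y)\cdots\sigma_g(Y)$. Since $\det L=1$, the first is $\sigma_1(L)\cdots\sigma_{j-g}(L)\le j^{j-g}$. \qed

The last lemma uses the following result of Rudelson and Vershynin \cite[Theorem 1.1]{rv}. If a random vector has independent coordinates with densities at most $K$, then its orthogonal projection on any fixed $m$-dimensional subspace has density at most $(CK)^m$.

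\begin{stmt}{Lemma 4}
Let $d\ge1$ and $f>0$, and let $Y$ be a random $(\tau+d)\times\tau$ matrix. Suppose that, given the preceding columns, the law of each column is a mixture of laws having independent coordinates with densities at most $1/f$. Then $\vol Y\ge(cf\sqrt\tau)^\tau$ except with probability $e^{-d\tau}$.
\end{stmt}

\emph{Proof.} We have $\vol Y=\Delta_1\cdots\Delta_\tau$, where $\Delta_q$ is the distance of column $q$ from the span of its predecessors. This is at least the norm of a projection of that column on a subspace of dimension $m_q=\tau+d-q+1\ge d+1$, determined by the preceding columns. A ball of radius $x\sqrt m$ in $\mathbb R^m$ has volume at most $(\sqrt{2\pi e}\,x)^m$. So for a suitable absolute constant $C_1$, the variable $\zeta_q=f\sqrt{m_q}/(C_1\Delta_q)$ exceeds $x$ with conditional probability at most $x^{-m_q}$. It follows that the conditional mean of $\zeta_q^d$ is at most $1+d\le2^d$.

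Thus $(\zeta_1\cdots\zeta_\tau)^d$ has mean at most $2^{d\tau}$. By Markov's inequality, $\zeta_1\cdots\zeta_\tau\le(2e)^\tau$ except with probability $e^{-d\tau}$. Since $m_1\cdots m_\tau\ge\tau!\ge(\tau/e)^\tau$, the lemma follows. \qed

\end{document}
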